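# Boundary ε-regularity of optimal transport maps via subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp boundary ε-regularity theorem of Miura and Otto. After subtracting a quadratic polynomial and reflecting across a plane, the Brenier potential is subharmonic, and conservation of mass shows that its Laplacian has small total mass. This gives a harmonic approximation in $L^1$. A single iteration then treats interior and boundary points together. No competitor is constructed, and no earlier ε-regularity theorem is used.

## 1. Introduction

Let $d\ge2$ and $\alpha\in(0,1)$. Let $\Omega_0,\Omega_1\subset\mathbb R^d$ be bounded open sets with $C^{1,\alpha}$ boundaries and outer unit normals $\nu_0,\nu_1$. Let $\lambda_0,\lambda_1\in[1/2,2]$ satisfy $\lambda_0|\Omega_0|=\lambda_1|\Omega_1|$. Let $T$ be the optimal map, for the quadratic cost, from $\lambda_0\mathbf 1_{\Omega_0}$ to $\lambda_1\mathbf 1_{\Omega_1}$.

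We write $[f]_{\alpha,K}$ for the $\alpha$-Hölder seminorm of $f$ on the part of its domain lying in $K$; it is zero if that part is empty. Following [MO], the *topological condition* in $B_R(p)$ is that, up to null sets,
$$T(\Omega_0\cap B_{R/2}(p))\subset B_R(p),\qquad T^{-1}(\Omega_1\cap B_{R/2}(p))\subset B_R(p).\tag{1}$$

**Theorem.** *There are $\varepsilon_*,C>0$, depending only on $d$ and $\alpha$, with the following property. Let $p\in\overline{\Omega_0}$ and $R>0$. Assume (1) and*
$$\mathcal E:=\frac1{R^{d+1}}\int_{\Omega_0\cap B_R(p)}|T-x|\,dx+R^\alpha[\nu_0]_{\alpha,B_R(p)}+R^\alpha[\nu_1]_{\alpha,B_R(p)}\le\varepsilon_* .$$
*Then $T$ has a $C^{1,\alpha}$ representative on $S=\overline{\Omega_0\cap B_{R/16}(p)}$, and*
$$\sup_S|\nabla T-I|+R^\alpha[\nabla T]_{\alpha,S}\le C\mathcal E .$$

This contains the main theorem of Miura and Otto [MO, Theorem 1.1]. They assume (1), a tangency condition at a point $p\in\partial\Omega_0\cap\partial\Omega_1$, and smallness of
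$$\varepsilon'=\frac1{R^{d+2}}\int_{\Omega_0\cap B_R(p)}|T-x|^2\lambda_0\,dx+R^{2\alpha}[\nu_0]^2_{\alpha,B_R(p)}+R^{2\alpha}[\nu_1]^2_{\alpha,B_R(p)}.$$
They conclude that $T\in C^{1,\alpha}(S)$ and $R^{2\alpha}[\nabla T]^2_{\alpha,B_{R/16}(p)}\le C\varepsilon'$. By Cauchy–Schwarz, $\mathcal E^2\le C\varepsilon'$, so their statement follows. The tangency condition is not needed.

### Previous proofs

Interior ε-regularity was proved by De Philippis and Figalli [DF] using the comparison principle, and by Goldman and Otto [GO] variationally. Chen and Figalli [CF] obtained a boundary result for $C^2$ domains, with an unspecified Hölder exponent.

The sharp boundary theorem is due to Miura and Otto. Their harmonic approximation uses the Benamou–Brenier formulation, a choice of good slices, maximal regularity for a Neumann problem, and a competitor assembled from six pieces. Their iteration restores tangency of the boundaries at every scale and is then joined to the interior theorem of [GO].

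The only other proof I know is the recent one of Cheng, Koch and Xiao [CKX]. It updates [MO] with the streamlined variational machinery of Koch and Otto [KO], and it also covers Hölder densities. It rests on a boundary harmonic approximation theorem for quasi-minimizers and on Schauder estimates for a Neumann problem.

### What is new

The main contribution is the proof. To see the idea, suppose that $\lambda_0=\lambda_1$ and that both domains are locally the half-space $H=\{x_d>0\}$. Write $T=\nabla u$ and $w=u-|x|^2/2$.

Since $\det D^2u=1$, the arithmetic–geometric mean inequality gives $\Delta w\ge0$. Since $T$ takes values in $H$, we have $\partial_dw\ge0$ on $\partial H$. So the even reflection of $w$ is subharmonic. Conservation of mass gives, for a test function $\zeta$,
$$-\int_H\nabla\zeta\cdot\nabla w=\int_H\big(\zeta(T)-\zeta-\nabla\zeta\cdot(T-x)\big)=O\Big(\int|T-x|^2\Big).$$
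Thus the Laplacian of the reflected function is a *nonnegative* measure of quadratically small mass. Subtracting its Newtonian potential leaves a harmonic function, and changes the gradient by a quadratically small amount in $L^1$.

The $L^1$ norm also makes curved boundaries easy to handle: discarding a boundary layer of width $\delta$ costs $O(\delta)$, which is the error the iteration allows.

Several ingredients are borrowed. The scheme of harmonic approximation, affine renormalization and Campanato iteration goes back to De Giorgi and is the one used in [GO, MO]. The idea of bounding the displacement by monotonicity also comes from [GO, MO], and [MO] uses even reflection for its harmonic approximant. Applying the arithmetic–geometric mean inequality to the Jacobian equation is familiar from transport proofs of isoperimetric and Sobolev inequalities; see [CNV].

## 2. Preliminaries

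We write $x=(x',x_d)$ and $B_r=B_r(0)$. Matrices carry the operator norm.

A *Brenier map with data* $(\Omega_0,\Omega_1,\lambda)$ is a map $T=\nabla u$, with $u:\mathbb R^d\to\mathbb R$ convex, such that
$$\int_{\Omega_0}\zeta(T(x))\,dx=\lambda\int_{\Omega_1}\zeta\qquad\text{for all bounded Borel functions }\zeta .\tag{2}$$
We use two classical results on optimal transport.

* **Brenier's theorem** [V, Theorem 2.12]. The optimal map of Section 1 is a Brenier map with $\lambda=\lambda_1/\lambda_0\in[1/4,4]$, and the optimal map in the reverse direction is its inverse almost everywhere. Since $\Omega_1$ is bounded, $u$ may be taken finite on $\mathbb R^d$.
* **McCann's Jacobian equation** ([Mc]; [V, Theorem 4.8]). If the gradient of a convex function $u$ pushes a density $\rho_0$ to a density $\rho_1$, then $\rho_1(\nabla u)\det D^2_{ac}u=\rho_0$ holds $\rho_0$-almost everywhere. Here $D^2_{ac}u$ is the absolutely continuous part of the distributional Hessian.

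The singular part of $D^2u$ is nonnegative. The arithmetic–geometric mean inequality and the convexity of $\lambda\mapsto\lambda^{-1/d}$ therefore give, for every Brenier map,
$$\Delta u\ge d\lambda^{-1/d}\ge d+1-\lambda\qquad\text{as distributions in }\Omega_0.\tag{3}$$

After discarding a null set of points $x\in\Omega_0$, we call $(x,T(x))$ a *pair*. We may thus assume that, for every pair, $u$ is differentiable at $x$, $T(x)\in\Omega_1$, and all almost-everywhere hypotheses hold. By convexity, any two pairs satisfy
$$(T(z)-T(x))\cdot(z-x)\ge0.\tag{4}$$

We say that $\Omega$ is *$\delta$-flat in $K$* if there is an open half-space $H$ with
$$H\cap K\ \subset\ \Omega\cap K\ \subset\ \{x:\operatorname{dist}(x,H)\le\delta\}.$$
The plane $\partial H$ need not meet $K$. The regularity of the boundaries enters only through the following lemma.

**Lemma.** *Let $\Omega$ be open with $C^{1,\alpha}$ boundary and outer normal $\nu$, and let $K$ be bounded and convex. Put $\kappa=[\nu]_{\alpha,K}(\operatorname{diam}K)^{1+\alpha}$. Then $\Omega$ is $2\kappa$-flat in $K$.*

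*Proof.* If $K$ misses $\partial\Omega$, then $K$ lies in $\Omega$ or is disjoint from it. Take a half-space that contains $K$ or is disjoint from it, respectively.

Otherwise fix $z\in K\cap\partial\Omega$, and let $x\in K$ satisfy $|(x-z)\cdot\nu(z)|>\kappa$. Then $(x-z)\cdot\nu$ has the same strict sign at all points of $K\cap\partial\Omega$. So wherever the segment $[z,x]$ meets $\partial\Omega$, it does so transversally and in the same direction. Consecutive crossings would have opposite directions, so $z$ is the only one. Hence $x\in\Omega$ if the sign is negative, and $x\notin\Omega$ if it is positive. Take $H=\{x:(x-z)\cdot\nu(z)<-\kappa\}$. ∎

## 3. Approximation by an affine map

Put $\gamma=1/(d+1)$.

**Proposition.** *There are $\bar\varepsilon,C>0$, depending only on $d$, with the following property. Let $0<\delta\le\varepsilon\le\bar\varepsilon$. Let $T$ be a Brenier map with data $(\Omega_0,\Omega_1,\lambda)$, where $0\in\overline{\Omega_0}$ and $\lambda\in[1/5,5]$. Assume:*

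* **(F)** *$\Omega_0$ and $\Omega_1$ are $\delta$-flat in $B_{16}$;*
* **(L)** *if one point of a pair lies in $B_8$, then both lie in $B_{16}$;*
* **(E)** $\int_{\Omega_0\cap B_{16}}|T-x|\le\varepsilon$.

*Then:*

**(a)** *If one point of a pair $(x,y)$ lies in $B_4$, then $|y-x|\le C\varepsilon^\gamma$.*

**(b)** *There are a symmetric matrix $A$ and a vector $b$ with $|A-I|+|b|\le C\varepsilon$ and*
$$\int_{\Omega_0\cap B_r}|T-Ax-b|\le C\big(\varepsilon r^{d+2}+\varepsilon^{1+\gamma}+\delta\big)\qquad\text{for }0<r\le\tfrac12 .$$

*Proof.* We take $\bar\varepsilon$ small throughout. Constants depend only on $d$ and, in formulas containing a test function, on its $C^2$ norm.

Let $H_0,H_1$ be the half-spaces given by (F). Rotate so that $H_0=\{x_d>s\}$. Since $0\in\overline{\Omega_0}$, we have $s\le\delta$.

**Step 1. The two densities and the two half-spaces nearly agree.** Let $\zeta\in C_c^\infty(B_8)$. By (L), $\zeta(T)$ vanishes on $\Omega_0\setminus B_{16}$. By (F), replacing $\Omega_i\cap B_{16}$ by $H_i\cap B_{16}$ in (2) costs $O(\delta)$. Together with (E), this gives
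$$\lambda\int_{H_1}\zeta-\int_{H_0}\zeta=\int_{H_0\cap B_{16}}\big(\zeta(T)-\zeta\big)+O(\delta)=O(\varepsilon).\tag{5}$$

Testing with translates of a fixed bump function shows that no ball of radius $1/2$ in $B_8$ lies in $H_0\setminus H_1$ or in $H_1\setminus H_0$. Consequently,
$$z\in H_0\iff z\in H_1,\qquad\text{provided }|z|\le7\text{ and }|z_d-s|\ge1.\tag{6}$$
Indeed, otherwise a half-ball of $B_1(z)$ would lie in one of these two differences.

In particular $B_1(3e_d)\subset H_0\cap H_1$. Testing (5) with a bump function in this ball gives
$$|\lambda-1|\le C\varepsilon.\tag{7}$$

*Interior case: $s\le-5$.* Then $B_5\subset H_0$, and $B_4\subset H_1$ by (6).

*Boundary case: $s>-5$.* For $|x'|\le1$, (6) gives $(x',s+1)\in H_1$ and $(x',s-1)\notin H_1$. Hence
$$H_1=\{x_d>s+g(x')\},$$
where $g$ is affine and $|g|\le1$ for $|x'|\le1$. Take $\zeta=\phi(x')\psi(x_d-s)$, where $\phi\in C_c^\infty(\{|x'|<1\})$, and $\psi\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$. Then (5) and (7) give
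$$\int\phi g\,dx'=\int_{H_0}\zeta-\int_{H_1}\zeta=O(\varepsilon).$$
Choosing for $\phi$ a fixed radial bump, and then its products with $x_1,\dots,x_{d-1}$, we obtain
$$|g(0)|+|\nabla g|\le C\varepsilon.\tag{8}$$

**Step 2. Proof of (a).** Let $t=\Lambda\varepsilon^\gamma$, with $\Lambda=\Lambda(d)$ large; we may assume $t\le1$. Suppose that a pair $(x,y)$ has a point in $B_4$ and that $|y-x|\ge2t$. Let $m\in[x,y]$ be at distance $t$ from that point. Then $m\in B_5$ and $|m-x|,|m-y|\ge t$.

We claim that $\operatorname{dist}(m,H_0)\le C\varepsilon\le t/8$. In the interior case, $m\in H_0$. In the boundary case, (L), (F) and (8) give $x_d,y_d\ge s-C\varepsilon$, and so $m_d\ge s-C\varepsilon$.

Thus $H_0\cap B_{t/4}(m)$ is a subset of $\Omega_0\cap B_{16}$ containing a ball of radius $t/16$. By (E), there is a pair $(z,T(z))$ with $z\in B_{t/4}(m)$ and
$$|T(z)-z|\le C\varepsilon t^{-d}=C\Lambda^{-d-1}t\le t/4 .$$
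Both $z$ and $T(z)$ lie in $B_{t/2}(m)$. So $z-x$ makes an angle of at most $30^\circ$ with $m-x$, and $T(z)-y$ makes an angle of at most $30^\circ$ with $m-y$. The vectors $m-x$ and $m-y$ point in opposite directions. Hence $(T(z)-y)\cdot(z-x)<0$, contradicting (4). This proves (a).

The rest of the proof takes place in $B_4$. By (a), if one point of a pair lies in $B_3$, then both lie in $B_4$. So for $\zeta\in C_c^\infty(B_3)$, all the integrands in (5) vanish outside $B_4$.

In the interior case we now reset $s=-5$, $g=0$ and $H_0=H_1=\{x_d>-5\}$. This leaves $H_i\cap B_4$ unchanged. Hence (8), flatness in $B_4$, and (5) for $\zeta\in C_c^\infty(B_3)$ hold in both cases, and we no longer distinguish them.

**Step 3. A subsolution of the Neumann problem.** Let $(x,y)$ be a pair with $x\in B_3$. Then $y\in\Omega_1\cap B_4$, so flatness, (8) and (a) give
$$y_d\ge s+g(y')-2\delta\ge s+g(x')-\tau,\qquad \tau:=C_0(\varepsilon^{1+\gamma}+\delta),\tag{9}$$
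for a suitable $C_0=C_0(d)\ge1$. Note that $\varepsilon^2\le\tau\le C\varepsilon$. Define
$$q(x)=(x_d-s)\big(g(x')-\tau\big)+\frac{1-\lambda}2(x_d-s)^2,\qquad w=u-\frac{|x|^2}2-q .$$
The polynomial $q$ has degree at most two, its coefficients are $O(\varepsilon)$, and $\Delta q=1-\lambda$. By (3) and (9),
$$\Delta w\ge0\quad\text{and}\quad\partial_dw\ge-(2-\lambda)(x_d-s)\ge-2(x_d-s)\qquad\text{in }H_0\cap B_3 .$$
The first inequality holds in distributions and the second almost everywhere. We deduce that
$$\int_{H_0}\nabla\zeta\cdot\nabla w\le0\qquad\text{for }0\le\zeta\in C_c^\infty(B_3).\tag{10}$$

To see this, let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_n(x)=\chi(n(x_d-s))$. Since $\Delta w\ge0$,
$$\int\chi_n\nabla\zeta\cdot\nabla w\le-\int\zeta\,\partial_d\chi_n\,\partial_dw\le\frac4n\int\zeta\,\partial_d\chi_n=O(1/n).$$
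Letting $n\to\infty$ gives (10).

**Step 4. It is almost a solution.** Let $\zeta\in C_c^\infty(B_3)$. By (a) and (E), $\int_{H_0\cap B_4}|T-x|^2\le C\varepsilon^{1+\gamma}$. Taylor expansion of $\zeta(T)$ in (5) therefore gives
$$\int_{H_0}\nabla\zeta\cdot(T-x)=\lambda\int_{H_1}\zeta-\int_{H_0}\zeta+O(\tau)=(\lambda-1)\int_{H_0}\zeta-\int_{\partial H_0}g\zeta+O(\tau).$$
The second equality uses (7), (8) and $\int_s^{s+g(x')}\zeta\,dx_d=g(x')\zeta(x',s)+O(\varepsilon^2)$. On the other hand, integration by parts gives
$$\int_{H_0}\nabla\zeta\cdot\nabla q=(\lambda-1)\int_{H_0}\zeta-\int_{\partial H_0}(g-\tau)\zeta .$$
Since $\nabla w=T-x-\nabla q$, subtracting yields
$$\int_{H_0}\nabla\zeta\cdot\nabla w=O(\tau)\qquad\text{for }\zeta\in C_c^\infty(B_3).\tag{11}$$

**Step 5. Proof of (b).** Let $\sigma$ be the reflection across $\partial H_0$. Let $W$ be the locally Lipschitz function equal to $w$ on $H_0$ and to $w\circ\sigma$ elsewhere. Since $s\le\delta$, we have $|x|\le|\sigma x|+2\delta$ for $x\in H_0$. This has two consequences. First,
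$$\int_{B_1}|\nabla W|\le2\int_{H_0\cap B_2}|\nabla w|\le C\varepsilon .$$
Second, for $\zeta\in C_c^\infty(B_2)$, the function $\zeta+\zeta\circ\sigma$ vanishes on $H_0\setminus B_{5/2}$. After multiplication by a fixed cutoff, which does not change it on $H_0$, it is an admissible test function in (10) and (11). Now
$$\langle\Delta W,\zeta\rangle=-\int_{H_0}\nabla(\zeta+\zeta\circ\sigma)\cdot\nabla w .$$
By (10), $\mu:=\Delta W$ is a nonnegative distribution in $B_2$, hence a measure. By (11), for a fixed $\zeta\ge\mathbf 1_{B_1}$,
$$\mu(B_1)\le C\tau .$$

Let $N$ be the Newtonian potential of $\mu|_{B_1}$, so that $\Delta N=\mu$ in $B_1$. By Fubini's theorem,
$$\int_{B_1}|\nabla N|\le C\int_{B_1}\int_{B_1}|x-z|^{1-d}\,dx\,d\mu(z)\le C\tau .$$
By Weyl's lemma, $h=W-N$ is harmonic in $B_1$. Since $\int_{B_1}|\nabla h|\le C\varepsilon$, the interior estimates for harmonic functions give $\|\nabla h\|_{C^2(B_{1/2})}\le C\varepsilon$. Define $A$ and $b$ by
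$$Ax+b=x+\nabla q(x)+\nabla h(0)+D^2h(0)x .$$
Then $A$ is symmetric and $|A-I|+|b|\le C\varepsilon$. For $r\le1/2$,
$$|T-Ax-b|\le|\nabla N|+C\varepsilon r^2\qquad\text{a.e. in }H_0\cap B_r .$$
The remaining set $(\Omega_0\setminus H_0)\cap B_r$ has measure $O(\delta)$, and $|T-Ax-b|\le C$ there by (L). Integrating gives (b). ∎

## 4. Proof of the Theorem

Translate and dilate so that $p=0$ and $R=16$. Then $S=\overline{\Omega_0\cap B_1}$, and (1) is condition (L). Let $\eta>0$ satisfy
$$\int_{\Omega_0\cap B_{16}}|T-x|+[\nu_0]_{\alpha,B_{16}}+[\nu_1]_{\alpha,B_{16}}\le\eta .$$
It suffices to prove the conclusion with the bound $C\eta$ whenever $\eta$ is small. Constants now depend on $d$ and $\alpha$.

By the Lemma, the Proposition applies to $T$ with $\delta=\varepsilon=C\eta$. Part (a) gives
$$|y-x|\le1\quad\text{for every pair }(x,y)\text{ with a point in }B_4.\tag{12}$$

### The iteration

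Fix $a\in S$. We will choose $\theta\in(0,1/64]$ small, then $M$ large, and finally $\eta$ small. Until these choices are made, constants do not depend on $\theta$ or $M$. Put
$$r_k=\theta^k/8,\qquad \varepsilon_k=M\eta\,\theta^{k\alpha}.$$
Given an invertible matrix $L_k$ and a point $y_k$, set
$$X_k(x)=a+r_kL_kx,\qquad Y_k(y)=y_k+r_kL_k^{-\top}y,\qquad T_k=Y_k^{-1}\circ T\circ X_k .$$
The map $T_k$ is the gradient of the convex function $r_k^{-2}\big(u(X_k(x))-y_k\cdot X_k(x)\big)$. By a change of variables in (2), it is a Brenier map with data
$$\big(X_k^{-1}\Omega_0,\ Y_k^{-1}\Omega_1,\ \lambda(\det L_k)^{-2}\big).$$
The origin lies in the closure of $X_k^{-1}\Omega_0$.

Starting from $L_0=I$ and $y_0=a$, we construct $L_k,y_k$ so that $T_k$ satisfies (L), and (E) with $\varepsilon=\varepsilon_k$, and so that
$$|L_{j+1}-L_j|+r_j^{-1}|y_{j+1}-y_j|\le C\varepsilon_j\qquad\text{for }j<k.\tag{13}$$
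For $k=0$, (L) follows from (12), and (E) holds if $M\ge8^{d+1}$.

Suppose the construction has reached step $k$. Summing (13) shows that $|L_k-I|+|y_k-a|\le CM\eta$. For small $\eta$ we therefore have
$$|L_k^{\pm1}|\le2,\qquad |y_k|\le2,\qquad\lambda(\det L_k)^{-2}\in[1/5,5].$$
The ellipsoids $X_k(B_{16})$ and $Y_k(B_{16})$ then lie in $B_{16}$ and have diameter at most $64r_k$. Apply the Lemma in these ellipsoids. Since $X_k^{-1}$ and $Y_k^{-1}$ are affine and $(2/r_k)$-Lipschitz, the data of $T_k$ satisfy (F) with
$$\delta_k=C_1\eta\,\theta^{k\alpha}=C_1\varepsilon_k/M .$$
If $M\ge C_1$ and $M\eta\le\bar\varepsilon$, the Proposition applies to $T_k$ and yields $A$ and $b$. For small $\eta$, the matrix $A$ is positive definite and $|A^{\pm1/2}|\le2$. Put
$$L_{k+1}=L_kA^{-1/2},\qquad y_{k+1}=Y_k(b).$$
Then (13) holds for $j=k$, with a constant depending only on $d$. The pairs $(\hat x,\hat y)$ of $T_{k+1}$ correspond to the pairs $(x,y)$ of $T_k$ through
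$$x=\theta A^{-1/2}\hat x,\qquad y=b+\theta A^{1/2}\hat y,\qquad\text{so that}\quad \hat y-\hat x=\theta^{-1}A^{-1/2}(y-Ax-b).\tag{14}$$

*Verification of (L).* If $\hat x$ or $\hat y$ lies in $B_8$, then $x$ or $y$ lies in $B_4$. By (a) and (14), $|\hat y-\hat x|\le C\theta^{-1}\varepsilon_k^\gamma$, which is at most $1$ for small $\eta$.

*Verification of (E).* By (14) and (b) with $r=32\theta$,
$$\int_{X_{k+1}^{-1}\Omega_0\cap B_{16}}|T_{k+1}-\hat x|\,d\hat x\le\frac{C}{\theta^{d+1}}\int_{X_k^{-1}\Omega_0\cap B_{32\theta}}|T_k-Ax-b|\,dx\le C_2\Big(\theta+\frac{M^{-1}+\varepsilon_k^\gamma}{\theta^{d+1}}\Big)\varepsilon_k .$$
Since $\alpha<1$, we can fix $\theta$ with $C_2\theta\le\theta^\alpha/2$. We then take $M$ large and $\eta$ small, so that
$$C_2\theta^{-d-1}\big(M^{-1}+(M\eta)^\gamma\big)\le\theta^\alpha/2.$$
The integral is then at most $\theta^\alpha\varepsilon_k=\varepsilon_{k+1}$. These choices depend only on $d$ and $\alpha$, so the induction is complete.

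### Conclusion

What remains is Campanato's standard argument. Consider the affine maps
$$\ell_k(x)=Y_k(X_k^{-1}(x))=y_k+(L_kL_k^\top)^{-1}(x-a).$$
Since $X_k(B_{16})\supset B_{\theta^k}(a)$, condition (E) for $T_k$ gives
$$\int_{\Omega_0\cap B_{\theta^k}(a)}|T-\ell_k|\le C\eta\,\theta^{k(d+1+\alpha)} .$$
By (13), the maps $\ell_k$ converge to an affine map $P_a$, and $|\ell_k-P_a|\le C\eta\,\theta^{k(1+\alpha)}$ on $B_{\theta^k}(a)$. Hence, for every $a\in S$,
$$|\nabla P_a-I|\le C\eta,\qquad\int_{\Omega_0\cap B_r(a)}|T-P_a|\le C\eta\,r^{d+1+\alpha}\quad\text{for }0<r\le1.\tag{15}$$
In particular, $\bar T(a):=P_a(a)$ equals $T(a)$ at every Lebesgue point of $T$ in $\Omega_0\cap B_1$.

Let $a,z\in S$ with $0<r=|z-a|\le1/2$. By the Lemma with $K=B_r(a)$, the set $\Omega_0\cap B_r(a)$ contains a ball of radius $r/4$. This ball also lies in $B_{2r}(z)$. By (15), the mean of $|P_z-P_a|$ over it is at most $C\eta r^{1+\alpha}$. Since $P_z-P_a$ is affine, it follows that
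$$|\bar T(z)-P_a(z)|\le C\eta|z-a|^{1+\alpha},\qquad|\nabla P_z-\nabla P_a|\le C\eta|z-a|^\alpha .$$
The first inequality says that $\bar T$ is differentiable on $S$, with $\nabla\bar T(a)=\nabla P_a$. The second also holds for $|z-a|>1/2$, by the first bound in (15). Thus $\bar T\in C^{1,\alpha}(S)$ and
$$\sup_S|\nabla\bar T-I|+[\nabla\bar T]_{\alpha,S}\le C\eta .$$
This proves the Theorem. ∎

## 5. Hölder densities

The same proof covers Hölder densities, the setting of [CKX]. Replace the constants $\lambda_i$ by functions $\rho_i:\Omega_i\to[1/2,2]$ of equal mass, and add $R^\alpha[\rho_0]_{\alpha,B_R(p)}+R^\alpha[\rho_1]_{\alpha,B_R(p)}$ to $\mathcal E$. The Theorem then holds as stated, with the following changes to the proof.

In the Proposition, allow densities with $|\rho_0-1|\le\delta$ on $\Omega_0\cap B_{16}$ and $|\rho_1-\lambda|\le\delta$ on $\Omega_1\cap B_{16}$. The densities enter only through (5) and (3). In (5) they contribute another $O(\delta)$. In place of (3), the Jacobian equation and (L) give $\Delta u\ge d+1-\lambda-C\delta$ in $\Omega_0\cap B_8$. Enlarge $C_0$ so that $\tau\ge C\delta$, and replace $1-\lambda$ by $1-\lambda-\tau$ in the definition of $q$. Then (10) still holds, and Step 4 changes by $O(\tau)$.

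In the iteration, $T_k$ transports $\rho_0\circ X_k$ to $(\det L_k)^{-2}\rho_1\circ Y_k$. Both densities oscillate by at most $C\eta\,\theta^{k\alpha}$ on their domains within $B_{16}$. After dividing both by $\rho_0(a)$ and enlarging $C_1$, they satisfy the new hypothesis with $\delta=\delta_k$ and some $\lambda\in[1/5,5]$. The rest of Section 4 is unchanged.
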